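# Second cohomology for Fourier algebras of locally compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a locally compact group with Fourier algebra $A(G)$. We prove that the continuous Hochschild cohomology group $\mathcal H^2(A(G),A(G)^*)$ vanishes if and only if $G$ has an abelian subgroup of finite index. For every other $G$ it is infinite-dimensional and non-Hausdorff. This settles the degree-two counterpart of the weak amenability problem, and determines which Fourier algebras are simplicially trivial. In the course of the proof we show that multiplication maps the Banach projective tensor square of $A(G)$ onto $A(G)$ only when $G$ is amenable. This completes Runde's classification of biflat and biprojective Fourier algebras.

## 1. Introduction

### Background and history

For a commutative Banach algebra $A$, the spaces $\mathcal H^n(A,A^*)$ are called the *simplicial cohomology groups* of $A$. The first consists of the continuous derivations $A\to A^*$, and its vanishing is the *weak amenability* of Bade, Curtis and Dales [1]. If the groups vanish for all $n\ge1$, then $A$ is *simplicially trivial*. Amenable algebras have this property [14], but so do many others, such as $\ell^1$ with pointwise product and the $\ell^1$-algebras of all semilattices [3].

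For Eymard's Fourier algebra $A(G)$ [8], amenability and weak amenability are now understood. By work of Lau, Loy and Willis [18] and Forrest and Runde [9], $A(G)$ is amenable exactly when $G$ is *virtually abelian*, meaning that it has an abelian subgroup of finite index. Forrest and Runde also proved that $A(G)$ is weakly amenable when the identity component $G_e$ is abelian, and conjectured the converse. Johnson [15] had found a non-zero derivation on $A(\mathrm{SO}(3))$, and compact groups were settled in [10]. Choi and Ghandehari [5, 6] treated the $ax+b$ group, semisimple groups and Heisenberg groups. The conjecture was then proved for Lie groups by Lee, Ludwig, Samei and Spronk [19], and in general by Losert [22].

Much less has been known in higher degrees. Following Johnson [16], Choi [4] studied alternating cocycles. He obtained $\mathcal H^2(A(G),A(G)^*)\ne0$ for a class of groups that includes $\mathrm{SU}(n)$ and $\mathrm{SL}(n,\mathbb R)$ with $n\geq4$. An alternating cocycle is a derivation in each variable, so this method cannot apply when $G_e$ is abelian, and in particular it cannot apply to discrete groups.

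Runde [24] considered *biflatness*, a property lying between amenability and simplicial triviality. He showed that if $A(G)$ is biflat, then either $G$ is virtually abelian, or $G$ is non-amenable and has no closed copy of the free group $\mathbb F_2$. His paper leaves the second possibility unresolved.

### Précis of the results

Our main result, Theorem 7.2, states that for every locally compact group $G$,
$$
\mathcal H^2(A(G),A(G)^*)=0\iff \mathcal H^2(A(G),A(G)^*)\text{ is Hausdorff}\iff G\text{ is virtually abelian}.
$$
Thus the vanishing of one cohomology group, with symmetric coefficients, already forces $A(G)$ to be amenable.

The method is to construct bilinear forms that nearly satisfy the Leibniz identity but are far from every derivation. Section 3 does this for $\mathrm{SU}(2)$ and $\mathrm{SO}(3)$, using orthogonality relations in the manner of [5]. Section 4 treats compact groups with irreducible representations of large degree.

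In degree one it suffices to examine a short list of minimal groups. Here we must allow for arbitrary discrete groups, and no such list is available. Section 5 handles amenable groups by combining three analytic obstructions with some group theory. Section 6 handles non-amenable groups by showing that the multiplication map is not surjective (Theorem 6.1). The pieces are assembled in Section 7, where we also remove the exceptional case from Runde's theorem. Section 8 shows that the main theorem has no analogue in any odd degree.

## 2. Preliminaries

### 2.1. Derivations and approximate derivations

Let $A$ be a commutative Banach algebra. All multilinear forms are assumed bounded, and $\hat\otimes$ is the projective tensor product of Banach spaces. We identify a map $D:A\to A^*$ with the form $\psi(a,c)=D(a)(c)$. Its Hochschild coboundary is
$$
\delta\psi(a,b,c)=\psi(b,ca)-\psi(ab,c)+\psi(a,bc),
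$$
and $\psi$ is a *derivation* if $\delta\psi=0$. The group $\mathcal H^2(A,A^*)$ is the quotient of the Banach space of $2$-cocycles by the range of $\delta$.

**Definition 2.1.** The algebra $A$ is *$C$-stable* if for every form $\psi$ there is a derivation $D$ with $\|\psi-D\|\le C\|\delta\psi\|$. It is *$C$-rigid* if $\|\psi\|\le C\|\delta\psi\|$ for every $\psi$. We omit $C$ when its value does not matter.

By the open mapping theorem, $A$ is stable if and only if $\mathcal H^2(A,A^*)$ is Hausdorff. A stable, weakly amenable algebra is rigid, and $C$-rigidity passes to quotient algebras.

Several constructions will use the following calculation. Let $\chi,\chi'$ be multiplicative functionals, and put $\Delta=\chi'-\chi$ and $\psi(a,c)=\Delta(a)\chi(c)$. Then
$$
\delta\psi(a,b,c)=-\Delta(a)\Delta(b)\chi(c). \tag{2.1}
$$
Suppose instead that $\chi,\chi'$ are contractive and fail to be multiplicative by at most $\varepsilon$ on the unit ball. The same calculation gives
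$$
\|\delta\psi\|\le\|\Delta\|^2+6\varepsilon. \tag{2.2}
$$

### 2.2. Coefficient functions and localization

Representations are unitary, and $\lambda$ is the left regular representation. As in [5], we write $(\xi*_\pi\eta)(g)=\langle\pi(g)\xi,\eta\rangle$. We call this a *unit coefficient* if $\|\xi\|=\|\eta\|=1$.

Every norm-one element of the Fourier–Stieltjes algebra $B(G)$ is a unit coefficient of some representation. Every norm-one element of $A(G)$ is a unit coefficient of $\lambda$, and $A(G)^*=VN(G)$ [8].

If $K$ is compact, then $A(K)$ is the $\ell^1$-sum of the coefficient spaces of the irreducible representations. Its unit ball is the closed convex hull of their unit coefficients. By Schur orthogonality, a unit coefficient of an irreducible representation of degree $d$ has $L^2$-norm $d^{-1/2}$.

A representation is *weakly mixing* if it has no non-zero finite-dimensional subrepresentation. Its tensor product with any representation is then also weakly mixing.

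For a closed subgroup $K\le G$, restriction identifies $A(K)$ isometrically with $A(G)/I(K)$, where $I(K)$ is the ideal of functions vanishing on $K$ [12]. The functions with compact support disjoint from $K$ are dense in $I(K)$ [25].

**Lemma 2.2 (Localizing derivations).** *Let $K\le G$ be compact. For a compact neighbourhood $V$ of $e$, put $u_V(g)=|gKV\cap KV|/|KV|$.*

1. *If $A(G)$ is $C$-stable, then so is $A(K)$.*
2. *Suppose $K=\{e\}$. For every derivation $D$, every $a\in A(G)$ and all $x,y\in G$, we have $D(a,u_V(x\,\cdot\,y))\to0$ as $V$ shrinks to $e$.*

*Proof.* The function $u_V$ has norm one in $A(G)$, equals $1$ on $K$, and is supported in $KVV^{-1}K$. The density statement above gives $\|u_Vf\|\to0$ for $f\in I(K)$. Together with regularity of $A(G)$, it also shows that products of two elements of $I(K)$ are dense in $I(K)$.

Given a derivation $D$, put $D'(a,c)=\lim D(a,u_Vc)$ along an ultrafilter on which $V$ shrinks to $e$. This is a derivation, and it vanishes when $c\in I(K)$. The identity
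$$
D'(a_1a_2,c)=D'(a_2,ca_1)+D'(a_1,a_2c)
$$
shows that it also vanishes when $a\in I(K)$. So $D'$ descends to $A(K)$.

If $\psi$ is pulled back from $A(K)$, then $\psi(a,u_Vc)=\psi(a,c)$, whence $\|\psi-D'\|\le\|\psi-D\|$. This proves (1).

If $K=\{e\}$, then $D'$ descends to $\mathbb C$, so $D'=0$ for every choice of ultrafilter. Taking $c=1$ near $e$ gives $D(a,u_V)\to0$. Translations are automorphisms of $A(G)$, so (2) follows. ∎

## 3. Difference quotients of Johnson's derivation

Johnson's derivation is obtained by differentiating along a one-parameter subgroup and integrating over the group; see [5, §3]. We replace the derivative by an average of difference quotients at many scales.

**Proposition 3.1.** *If $K$ is $\mathrm{SU}(2)$ or $\mathrm{SO}(3)$, then $A(K)$ is not stable.*

*Proof.* Let $s_\theta$ be the image in $K$ of $\operatorname{diag}(e^{i\theta/2},e^{-i\theta/2})$, and put $\Delta_\theta a(g)=a(gs_\theta)-a(g)$. For $\Theta=\{2^{-1},\dots,2^{-J}\}$, define
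$$
\psi(a,c)=\frac1J\sum_{\theta\in\Theta}\frac1\theta\int_K(\Delta_\theta a)\,c\,dg .
$$

If $\pi$ is irreducible of degree $d$, then $\|\pi(s_\theta)-1\|\le\min(2,d\theta/2)$. So a unit coefficient $a$ of $\pi$ satisfies
$$
\sum_{\theta\in\Theta}\theta^{-1}\|\Delta_\theta a\|_2^2\le\sum_{\theta\in\Theta}\min\Bigl(\frac4{d\theta},\frac{d\theta}4\Bigr)\le4 .
$$
By convexity the bound holds on the whole unit ball of $A(K)$. Now (2.1) and Cauchy–Schwarz give $\|\delta\psi\|\le4/J$.

Next we bound the distance from $\psi$ to the derivations. Let $\pi_1$ be the irreducible representation of degree $3$, and let $v$ be a unit vector with $\pi_1(s_\theta)v=e^{i\theta}v$. Put $k(x,y)=\langle\pi_1(x)v,\pi_1(y)v\rangle$. The vector $v^{\otimes n}$ generates an irreducible representation of degree $2n+1$. Expanding in an orthonormal basis of that representation gives $\|k^n\|\le2n+1$ in $A(K)\hat\otimes A(K)$. Regarding forms as functionals on this tensor product, we have
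$$
\psi(k^n)=\frac1J\sum_{\theta\in\Theta}\frac{e^{in\theta}-1}{\theta}.
$$
In particular $|\psi(k)|\ge1/2$, and $\psi(k^n)$ is bounded in $n$.

Let $D$ be a derivation, and define $\widetilde D(a\otimes c)=D(a,c\,\cdot\,)\in A(K)^*$. Writing $m$ for multiplication, we have
$$
\widetilde D(ww')=m(w)\widetilde D(w')+m(w')\widetilde D(w).
$$
Since $m(k)=1$, evaluation at $1$ gives $D(k^n)=nD(k)$. Therefore
$$
|\psi(k^n)-n\psi(k)|\le(5n+1)\|\psi-D\|.
$$
Letting $n\to\infty$ gives $\|\psi-D\|\ge1/10$. As $J$ is arbitrary, $A(K)$ is not stable. ∎

## 4. Compact groups with large representations

In this section $K$ is a compact group and $\pi$ is an irreducible representation of degree $d\ge6$. We seek a functional of norm one that nearly annihilates any product with two factors of large degree. It is built from the following lemma, which is proved in the appendix.

**Lemma 4.1 (A vector far from all product vectors).** *There is a unit vector $\xi\in\mathcal H_\pi$ with the following property. Let $\tau$ be irreducible of degree $k$, let $\sigma$ be any representation, and let $V:\mathcal H_\pi\to\mathcal H_\tau\otimes\mathcal H_\sigma$ be an isometric intertwiner. Then, for all unit vectors $\eta,\zeta$,*
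$$
|\langle V\xi,\eta\otimes\zeta\rangle|^2\le 2/k+32(k/d)^{1/6}.
$$

Fix such a $\xi$. The mean of $\|\xi*_\pi\xi'\|_4^4$ over unit vectors $\xi'$ is $2/(d(d+1))$. We may therefore choose $\xi'$ so that $f=\xi*_\pi\xi'$ satisfies $\|f\|_4^4\le2/d^2$. Define
$$
T(a)=d\int_K a\bar f\,dg .
$$
As an element of $VN(K)$, the functional $T$ is the rank-one operator $\langle\,\cdot\,,\xi\rangle\xi'$ in $\pi$, and is zero in all other irreducible representations.

Let $P$ be the contractive projection of $A(K)$ onto the summands of degree greater than $d^{1/2}$. Put
$$
\psi_\pi(a,c)=T(c\,Pa).
$$

**Proposition 4.2 (The key estimate).** *We have $\|\psi_\pi\|=1$ and $\|\delta\psi_\pi\|\le18d^{-1/48}$.*

*Proof.* Clearly $\|\psi_\pi\|\le1=\psi_\pi(f,1)$. Put $\varepsilon=6d^{-1/48}$. Call a unit coefficient of an irreducible representation *small* if the degree is less than $d^{1/4}$. Let $A'$ be the closed span of those that are not small. We claim that
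$$
|T(abu)|\le\varepsilon\|a\|\|b\|\|u\|\qquad(a,b\in A',\ u\in A(K)). \tag{4.1}
$$

It suffices to consider unit coefficients of irreducible representations. Suppose first that one of $a,b$, say $b=\eta*_\tau\eta'$, has degree at most $d^{3/4}$. Write $u=\zeta*_\sigma\zeta'$. The operator $(\tau\otimes\sigma)(T)$ is a partial isometry, and its initial space consists of the multiples of the vectors $V\xi$ in Lemma 4.1. Hence
$$
|T(bu)|^2\le 2d^{-1/4}+32d^{-1/24}\le\varepsilon^2 .
$$
This extends to all $u$ in the unit ball, so we may replace $u$ by $au$.

If instead $a$ and $b$ both have degree greater than $d^{3/4}$, then $\|a\|_{8/3}\le\|a\|_2^{3/4}\le d^{-9/32}$, and likewise for $b$. Hölder's inequality gives
$$
|T(abu)|\le d\,\|f\|_4\|a\|_{8/3}\|b\|_{8/3}\le2^{1/4}d^{-1/16}\le\varepsilon .
$$
This proves (4.1).

Now let $a,b,c$ be unit coefficients of irreducible representations, and consider
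$$
\delta\psi_\pi(a,b,c)=T(ca\,Pb)-T(c\,P(ab))+T(cb\,Pa).
$$
The range of $P$ lies in $A'$. So if $c$ is not small, each term is at most $\varepsilon$ in modulus, by (4.1).

If $c$ is small, then $c\,(1-P)(ab)$ involves only degrees less than $d$, so the middle term is $-T(abc)$. If neither $a$ nor $b$ is small, (4.1) again bounds all three terms. If one of them, say $a$, is small, then $Pa=0$ and the whole expression equals $-T(ca\,(1-P)b)$. This is zero, because it too involves only degrees less than $d$.

Thus $\|\delta\psi_\pi\|\le3\varepsilon$. ∎

**Corollary 4.3.** *If $A(K)$ is $C$-rigid, then every irreducible representation of $K$ has degree at most $d_C:=\lceil\max(6,(18C)^{48})\rceil$.*

## 5. Amenable subgroups

Our aim here is to show that if $A(G)$ is stable, then every subgroup of $G$ that is amenable as a discrete group is virtually abelian. The subgroups need not be closed.

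**Outline of the argument.** We first convert stability of $A(G)$ into an inequality on $B(\Gamma)$, for countable amenable subgroups $\Gamma$. That inequality bounds the degrees of finite-dimensional irreducible representations. The main difficulty is that $\Gamma$ may have very few such representations. Recall that a discrete group is *minimally almost periodic* if all its finite-dimensional representations are trivial. We find two further obstructions involving such groups, and then show that the three obstructions cover every case.

### 5.1. Passing to the discrete topology

Let $\Gamma$ be a countable discrete group. A form on $B(\Gamma)$ is *finitely supported* if it is a linear combination of forms $(a,c)\mapsto a(g)c(h)$. We say that $\Gamma$ has *property $(R_C)$* if $\|\psi\|\le C\|\delta\psi\|$ for all finitely supported forms $\psi$ on $B(\Gamma)$.

**Proposition 5.1.** *If $A(G)$ is $C$-stable, then every countable subgroup $\Gamma\le G$ that is amenable as a discrete group has $(R_C)$.*

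*Proof.* Let $\psi$ be finitely supported. Pull it back along the contractive restriction homomorphism $A(G)\to B(\Gamma)$. Choose a derivation $D$ on $A(G)$ within $C\|\delta\psi\|$ of the resulting form.

Let $a=\xi*_{\lambda_\Gamma}\eta$, where $\xi,\eta\in\ell^2(\Gamma)$ are finitely supported and have norm at most one. Put
$$
\xi_V=|V|^{-1/2}\sum_\gamma\xi(\gamma)1_{\gamma V}\in L^2(G),
$$
define $\eta_V$ similarly, and set $a_V=\xi_V*_\lambda\eta_V$. For small $V$ we have $\|a_V\|\le1$. With $u_V$ as in Lemma 2.2(2),
$$
a_V(g)=\sum_{\gamma,\gamma'}\xi(\gamma)\overline{\eta(\gamma')}\,u_V(\gamma'^{-1}g\gamma).
$$
Hence $a_V\to a$ pointwise on $\Gamma$, and $D(b,a_V)\to0$ for each $b\in A(G)$.

For two such functions $a,c$ we obtain
$$
|\psi(a,c)|=\lim_W\lim_V|\psi(a_W,c_V)-D(a_W,c_V)|\le C\|\delta\psi\|.
$$
Since $\Gamma$ is amenable, these functions are pointwise dense in the unit ball of $B(\Gamma)$. ∎

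**Lemma 5.2 (Sequential limits).** *Suppose that $\Gamma$ has $(R_C)$. Let $(\psi_n)$ be a bounded sequence of finitely supported forms, converging pointwise on $B(\Gamma)\times B(\Gamma)$ to $\psi$. Then $\|\psi\|\le C\|\delta\psi\|$.*

*Proof.* Let $X$ be the product of three copies of the unit ball of $B(\Gamma)$. It is compact for pointwise convergence on $\Gamma$. The functions $h_n=(|\delta\psi_n|-\|\delta\psi\|)_+$ are continuous on $X$, uniformly bounded, and pointwise null. By dominated convergence they tend weakly to zero in $C(X)$, so suitable convex combinations tend to zero uniformly.

We therefore obtain $\psi_n'\in\operatorname{conv}\{\psi_k:k\ge n\}$ with $\|\delta\psi'_n\|\le\|\delta\psi\|+1/n$. Since $\psi_n'\to\psi$ pointwise, $\|\psi\|\le\liminf\|\psi'_n\|\le C\|\delta\psi\|$. ∎

Identify $B(\Gamma)^*$ with the enveloping von Neumann algebra of $C^*(\Gamma)$. Call an element of it *accessible* if it is the strong limit of a bounded sequence in $\mathbb C\Gamma$. Accessible elements form an algebra, which contains $C^*(\Gamma)$ and the following projections:

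- the central support $z_J$ of any closed ideal $J\subseteq C^*(\Gamma)$, since $J$ has a sequential approximate identity;
- the projection $p_L$ onto the vectors fixed by a subgroup $L$, by the mean ergodic theorem for a probability measure with support $L$.

### 5.2. Three obstructions

**Lemma 5.3 (Bounded degrees).** *If $\Gamma$ has $(R_C)$, then every finite-dimensional irreducible representation of $\Gamma$ has degree at most $d_C$.*

*Proof.* Let $\pi$ be irreducible of degree $d\ge6$, and regard it as a representation of the Bohr compactification $K$ of $\Gamma$.

For a representation $\sigma$ of $\Gamma$, let $Q_\sigma$ project onto the closed span of its finite-dimensional subrepresentations. Then $Q_{\sigma\otimes\tau}=Q_\sigma\otimes Q_\tau$. So $E(\zeta*_\sigma\eta)=(Q_\sigma\zeta)*_\sigma\eta$ defines a contractive homomorphism $E:B(\Gamma)\to A(K)$, which is the identity on the isometrically embedded subalgebra $A(K)$. By Proposition 4.2, the form $\psi(a,c)=\psi_\pi(Ea,Ec)$ has norm one and satisfies $\|\delta\psi\|\le18d^{-1/48}$.

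It remains to check that Lemma 5.2 applies to $\psi$. Choose $x\in C^*(\Gamma)$ with $\pi(x)=\pi(T)$, and put $y=x(1-z_{\ker\pi})$. Then $y(a)=T(Ea)$ for all $a$.

Let $J$ be the intersection of the kernels of the representations of degree at most $d^{1/2}$. By the Amitsur–Levitzki identity, no irreducible representation of larger degree vanishes on $J$. Writing $z\cdot(\zeta*_\sigma\eta)=(\sigma(z)\zeta)*_\sigma\eta$, we therefore have $E(z_J\cdot a)=PEa$. Hence
$$
\psi(a,c)=y\bigl(c\,(z_J\cdot a)\bigr).
$$
Take bounded sequences $y_n,z_n\in\mathbb C\Gamma$ converging strongly to $y,z_J$. Then $z_n\cdot a\to z_J\cdot a$ in norm, so the finitely supported forms $y_n(c\,(z_n\cdot a))$ converge pointwise to $\psi$. ∎

**Lemma 5.4 (No ascending conjugates).** *Suppose that $\Gamma$ has $(R_C)$ and that $L\le\Gamma$ is minimally almost periodic. If $t\in\Gamma$ satisfies $L\subseteq tLt^{-1}$, then $L=tLt^{-1}$.*

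*Proof.* For $j\in\mathbb Z$, let $p_j$ be the projection associated with $t^jLt^{-j}$. These projections decrease. Their differences $q_j=p_j-p_{j+1}$ are mutually orthogonal and satisfy $t^kq_j=q_{j+k}t^k$.

Every representation of $t^jLt^{-j}$ is the sum of a trivial one and a weakly mixing one. Consequently $(\sigma\otimes\tau)(p_j)=\sigma(p_j)\otimes\tau(p_j)$, and each $\chi_{j,k}=t^kp_j$ is a multiplicative functional on $B(\Gamma)$.

Put $\Delta_{j,k}=\chi_{j,k}-\chi_{j+1,k}=t^kq_j$. For $a=\zeta*_\sigma\eta$ we have
$$
|\Delta_{j,k}(a)|\le\|\sigma(q_j)\zeta\|\,\|\sigma(q_{j+k})\eta\|,
$$
so $\sum_{j,k}|\Delta_{j,k}(a)|^2\le\|a\|^2$. By (2.1), the form
$$
\psi(a,c)=\sum_{1\le j\le n,\ 1\le j+k\le n}\Delta_{j,k}(a)\chi_{j+1,k}(c)
$$
satisfies $\|\delta\psi\|\le1$. All the functionals involved are accessible, so Lemma 5.2 gives $\|\psi\|\le C$.

Suppose that $L\ne tLt^{-1}$, and let $\sigma$ be the representation on $\ell^2(\Gamma/L)$. The point mass at $L$ is fixed by $L$ but not by $tLt^{-1}$, so the range of $\sigma(q_0)$ contains a unit vector $v$. Put $\zeta=n^{-1/2}\sum_{j=1}^n\sigma(t^j)v$, which is a unit vector, and $a=\zeta*_\sigma\zeta$. Each of the $n^2$ terms in $\psi(a,1)$ equals $1/n$. Thus $n\le C$ for all $n$, a contradiction. ∎

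The third obstruction comes from random walks. The tensor-square argument in the next proof is modelled on Ozawa's treatment of weakly mixing cocycles [23]. For related concentration results, see Erschler and Ozawa [7].

**Lemma 5.5 (Uniform concentration).** *Let $N$ be finitely generated and minimally almost periodic. Let $\nu$ be a symmetric probability measure with finite generating support and $\nu(e)\ge1/2$. If $X_n=s_1\cdots s_n$ is the associated random walk, then*
$$
v_n:=\sup\{\operatorname{Var}a(X_n):\|a\|_{B(N)}\le1\}\longrightarrow0 .
$$

*Proof.* We first find numbers $\kappa_j\le1$, decreasing to zero, such that
$$
\mathbb E\,|\langle\sigma(X_j)\beta(s_{j+1}),\eta\rangle|^2\le\kappa_j\sum_s\nu(s)\|\beta(s)\|^2 \tag{5.1}
$$
for every representation $\sigma$, unit vector $\eta$ and cocycle $\beta$. Here a cocycle is a map satisfying $\beta(gh)=\beta(g)+\sigma(g)\beta(h)$.

Normalize the sum on the right to be $1$. Put $w=\sum_s\nu(s)\beta(s)\otimes\overline{\beta(s)}$ and $M=(\sigma\otimes\bar\sigma)(\nu)$, so that $\|w\|\le1$ and $0\le M\le1$. The left side of (5.1) is $\langle M^jw,\eta\otimes\bar\eta\rangle\le\|M^jw\|$.

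The component of $\beta$ in the fixed vectors is a homomorphism into a vector space. It vanishes because $N$ has no non-trivial characters. So we may assume that $\sigma$ has no fixed vectors, and is therefore weakly mixing. Then $M$ has no fixed vectors, and $\|M^jw\|$ decreases to zero.

To make this uniform, observe that
$$
\|M^jw\|^2=\sum_{g,s,s'}\nu^{*2j}(g)\nu(s)\nu(s')\,|\langle\beta(gs)-\beta(g),\beta(s')\rangle|^2
$$
depends continuously on the kernel $(g,h)\mapsto\langle\beta(g),\beta(h)\rangle$, for pointwise convergence. The kernels of normalized cocycles form a compact set. Indeed, they are pointwise bounded because $\nu$ is generating, and an ultraproduct of normalized cocycles is another one. Dini's theorem now gives (5.1).

Let $a=\zeta*_\sigma\eta$ be a unit coefficient. Put $R=\sigma(\nu)$ and $\zeta_j=R^{n-1-j}\zeta$. The martingale $\mathbb E[a(X_n)\mid s_1,\dots,s_j]$ has increments
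$$
\langle\sigma(X_j)(\sigma(s_{j+1})-R)\zeta_j,\eta\rangle\qquad(0\le j<n).
$$
Each has conditional mean zero, so replacing $\sigma(s_{j+1})-R$ by $\sigma(s_{j+1})-1$ can only increase its second moment. Applying (5.1) to $\beta(g)=\sigma(g)\zeta_j-\zeta_j$, we obtain
$$
\operatorname{Var}a(X_n)\le2\sum_{j=0}^{n-1}\kappa_j\,\langle(1-R)R^{2(n-1-j)}\zeta,\zeta\rangle .
$$
On $[0,1]$ we have $\sum_{i\ge0}(1-x)x^{2i}\le1$ and $(1-x)x^{2i}\le1/(2i+1)$. Splitting the sum at $j=k<n$ gives $v_n\le2\kappa_k+k/(n-k)$. Let $n\to\infty$ and then $k\to\infty$. ∎

**Corollary 5.6.** *A finitely generated, amenable, minimally almost periodic group $N$ with $(R_C)$ is trivial.*

*Proof.* Otherwise $N$ is infinite. By Kesten's criterion, $1$ lies in the spectrum of $\lambda(\nu)$, and it is not an eigenvalue. Hence $1$ is an accumulation point of the spectrum $\Sigma\subseteq[0,1]$ of $\nu$ in $C^*(N)$.

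The functional $\chi_n(a)=\mathbb E\,a(X_n)$ has norm one. By Cauchy–Schwarz, it fails to be multiplicative by at most $v_n$ on the unit ball. Fix an integer $r\ge1$, and put $\psi_n(a,c)=(\chi_{(r+1)n}-\chi_{rn})(a)\,\chi_{rn}(c)$. Then
$$
\|\psi_n\|=\|\chi_{(r+1)n}-\chi_{rn}\|=\sup_{x\in\Sigma}x^{rn}(1-x^n)\le\frac1{r+1}.
$$
By (2.2) and Lemma 5.5, $\limsup\|\delta\psi_n\|\le(r+1)^{-2}$.

On the other hand, we can choose $x_i\in\Sigma$ and $n_i\to\infty$ with $x_i^{n_i}\to r/(r+1)$. This gives $\limsup\|\psi_n\|\ge1/(3(r+1))$. Thus $(R_C)$ forces $r+1\le3C$ for every $r$, which is absurd. ∎

### 5.3. Combining the obstructions

We use three classical theorems:

- Finitely generated linear groups are residually finite (Malcev).
- Finitely generated metabelian groups are residually finite (Hall [11]).
- A group whose complex group algebra satisfies a polynomial identity is virtually abelian (Isaacs and Passman [13]).

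**Theorem 5.7.** *If $A(G)$ is stable, then every subgroup $\Lambda\le G$ that is amenable as a discrete group is virtually abelian.*

*Proof.* By Proposition 5.1, all countable subgroups of $\Lambda$ have $(R_C)$, with the same $C$.

**Step 1.** *Let $Q$ be a quotient of a subgroup of $\Lambda$. If its finitely generated subgroups are residually finite, then $Q$ is virtually abelian.*

Let $F$ be a finite quotient of a finitely generated subgroup of $Q$. Then $F$ is a quotient of a countable subgroup of $\Lambda$, so its irreducible representations have degree at most $d_C$, by Lemma 5.3. Thus $\mathbb CF$ satisfies the standard polynomial identity of degree $2d_C$. By residual finiteness, so does $\mathbb CQ$, and the Isaacs–Passman theorem applies.

For a discrete group $H$, let $H^\circ$ be the intersection of the kernels of its finite-dimensional representations. This is a characteristic subgroup, and $H_1\le H_2$ implies $H_1^\circ\le H_2^\circ$.

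**Step 2.** *If $H\le\Lambda$, then $H/H^\circ$ is virtually abelian and $H^\circ$ is minimally almost periodic.*

The first assertion follows from Malcev's theorem and Step 1. Applying it to both $H$ and $H^\circ$, we see that any finitely generated subgroup $Q$ of $H/H^{\circ\circ}$ has a normal subgroup $V$ such that $V$ and $Q/V$ are virtually abelian.

The group $V$ has a characteristic abelian subgroup $V_0$ of finite index, namely the centre of its FC-centre. The finitely generated group $Q/V_0$ is virtually abelian modulo a finite normal subgroup, and so is itself virtually abelian. Thus $Q$ is virtually metabelian, hence residually finite by Hall's theorem.

By Step 1, $H/H^{\circ\circ}$ is virtually abelian. Its finite-dimensional representations therefore separate points, which means that $H^\circ=H^{\circ\circ}$.

**Step 3.** *If $\Gamma\le\Lambda$ is finitely generated, then so is $N=\Gamma^\circ$.*

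We use a familiar description of kernels of maps onto $\mathbb Z$; compare [2]. Suppose that $N$ is not finitely generated. The group $\Gamma/N$ contains some $\mathbb Z^r$ with finite index. Descending through $\mathbb Z^r\supset\mathbb Z^{r-1}\supset\dots\supset0$, we find subgroups $N\le M\le H\le\Gamma$ such that $H/N$ is abelian, $H/M\cong\mathbb Z$, and $H$ is finitely generated while $M$ is not.

Write $H=\langle t,S\rangle$ with $S\subseteq M$ finite, and put $S_k=t^kSt^{-k}$. The sets $S_k$ generate $M$. Suppose that both $\langle S_k:k\le0\rangle$ and $\langle S_k:k\ge0\rangle$ were equal to $M$. Then for some $n$ we would have
$$
S_1\subseteq\langle S_{-n},\dots,S_0\rangle,\qquad S_{-1}\subseteq\langle S_0,\dots,S_n\rangle .
$$
Conjugation and induction would give $M=\langle S_0,\dots,S_n\rangle$, which is impossible. So, after replacing $t$ by $t^{-1}$ if necessary, $M_0=\langle S_k:k\le0\rangle$ is a proper subgroup of $M$.

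The groups $M_j=t^jM_0t^{-j}$ increase to $M$. Put $L=M_0^\circ$. This group is minimally almost periodic by Step 2, and $L\subseteq M_1^\circ=tLt^{-1}$. By Lemma 5.4, $L=M_j^\circ$ for every $j$.

Thus $L$ is normal in $M$, and $M/L$ is an increasing union of virtually abelian groups. By Step 1 it is virtually abelian. Since $N$ is minimally almost periodic, its image in $M/L$ is trivial, so $N\subseteq M_0$. But $H/N$ is abelian, so $M_0$ is normal in $H$. Hence $M_0=M$, a contradiction.

**Step 4.** By Steps 2 and 3 and Corollary 5.6, $\Gamma^\circ$ is trivial for every finitely generated $\Gamma\le\Lambda$. Each such $\Gamma$ is therefore virtually abelian, and in particular residually finite. Now apply Step 1 to $\Lambda$. ∎

## 6. Non-amenable groups

Let $m:A(G)\hat\otimes A(G)\to A(G)$ be multiplication. Losert [21] showed that if $G$ is not amenable, then not every element of $A(G)$ is a finite sum of products. We need the corresponding statement for absolutely convergent sums. Runde [24] proved this, using Leinert sets, when $G$ contains a closed copy of $\mathbb F_2$. He credits the case $G=\mathbb F_2$ to Steiniger.

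**Theorem 6.1.** *The map $m$ is surjective if and only if $G$ is amenable.*

*Proof.* If $G$ is amenable, then $A(G)$ has a bounded approximate identity [20], and Cohen's factorization theorem applies. Suppose that $G$ is not amenable. For each integer $r\geq2$ we construct $T\in VN(G)$ with
$$
\|T\|\ge\sqrt r,\qquad\|m^*T\|\le2. \tag{6.1}
$$
Then $m^*$ is not bounded below, so $m$ is not surjective.

**Step 1: a generic measure.** There is a countable subgroup $\Gamma\le G$ with no almost invariant unit vectors in $L^2(G)$. Otherwise, the squared moduli of vectors almost invariant under larger and larger finite sets would cluster at an invariant mean on $L^\infty(G)$.

Choose summable weights $w_g>0$ on $\Gamma$. For $t$ in the real Banach space $c_0(\Gamma)$, put
$$
\nu_t=\sum_g w_g(1+t_g)(g+g^{-1})\in\ell^1(\Gamma),\qquad \rho(t)=\sup_{\|\xi\|=1}\langle\lambda(\nu_t)\xi,\xi\rangle .
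$$
The function $\rho$ is convex and continuous on a separable Banach space. By Mazur's theorem it is Gâteaux differentiable at some $t$ with $\|t\|<1$. Fix this $t$.

Call a sequence of non-negative unit vectors $\xi_n\in L^2(G)$ *maximizing* if $\langle\lambda(\nu_t)\xi_n,\xi_n\rangle\to\rho(t)$. Since $\nu_t\ge0$, such sequences exist and $\rho(t)=\|\lambda(\nu_t)\|$. Any pointwise cluster point $\varphi$ of the functions $(\xi_n*_\lambda\xi_n)|_\Gamma$ satisfies
$$
\rho(t+s)\ge\rho(t)+2\sum_g w_gs_g\varphi(g)\qquad(s\in c_0(\Gamma)).
$$
By differentiability, this determines $\varphi$. So there is one function $\varphi\ge0$ such that
$$
\langle\lambda(g)\xi_n,\xi_n\rangle\to\varphi(g)\quad\text{for every maximizing sequence and every } g\in\Gamma. \tag{6.2}
$$

Let $\nu$ be the probability measure proportional to $\nu_t$, and from now on write $\rho=\|\lambda(\nu)\|$. Since $\nu$ has full support in $\Gamma$, we have $\rho<1$. Maximizing sequences are approximate eigenvectors of $\lambda(\nu)$ for $\rho$. Hence $\sum_g\nu^{*k}(g)\varphi(g)=\rho^k$, which tends to zero.

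Put $\varepsilon=1/(2r^3)$. Sampling independently from $\nu^{*k}$, for large $k$, we find $g_1,\dots,g_r\in\Gamma$ with
$$
\varphi(g_j^{-1}g_i)<\varepsilon\qquad(i\ne j). \tag{6.3}
$$

**Step 2: the operator.** Put
$$
\theta=\tfrac12(e+\rho^{-1}\nu),\qquad \mu_n=(g_1+\dots+g_r)*\theta^{*n},\qquad T_n=\lambda(\mu_n).
$$
If $(\xi_k)$ is maximizing, then $T_n\xi_k-\sum_i\lambda(g_i)\xi_k\to0$ as $k\to\infty$. A sum of $r$ non-negative unit vectors has norm at least $\sqrt r$. Therefore $\|T_n\|\ge\sqrt r$ for every $n$.

**Step 3: the estimate on products.** Let $\pi=\lambda\otimes\lambda$, acting on $L^2(G\times G)$. For $F\in L^2(G\times G)$, define the marginals $u_F(x)=\|F(x,\cdot)\|_2$ and $v_F(y)=\|F(\cdot,y)\|_2$. As in Herz's majorization principle, Cauchy–Schwarz gives
$$
|\langle\pi(g)F,F\rangle|\le\langle\lambda(g)u_F,u_F\rangle, \tag{6.4}
$$
and likewise for $v_F$. Hence $\|\pi(\nu)\|\le\rho$ and $0\le\pi(\theta)\le1$.

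Suppose that $\|m^*T_n\|>2$ for infinitely many $n$. For each such $n$, there are unit coefficients $a=\xi*_\lambda\eta$ and $b=\xi'*_\lambda\eta'$ with $|T_n(ab)|>2$. Since $\mu_n\ge0$, we may take all four vectors non-negative. With $F_n=\pi(\theta)^n(\xi\otimes\xi')$, we have
$$
2<T_n(ab)=\sum_{i=1}^r\langle\pi(g_i)F_n,\eta\otimes\eta'\rangle . \tag{6.5}
$$
In particular, $2/r\le\|F_n\|\le1$.

Also $\|(1-\pi(\theta))F_n\|\le1/n$, so $\langle\pi(\nu)F_n,F_n\rangle/\|F_n\|^2\to\rho$ along these $n$. By (6.4), both sequences of normalized marginals are maximizing. By (6.2) and (6.3), we may therefore fix $n$ so that the functions $u_i=\lambda(g_i)u_{F_n}$ and $v_i=\lambda(g_i)v_{F_n}$ satisfy
$$
\langle u_i,u_j\rangle<\varepsilon,\qquad\langle v_i,v_j\rangle<\varepsilon\qquad(i\ne j).
$$
Note that $u_i$ and $v_i$ are the marginals of $\pi(g_i)F_n$.

Partition $G$ into measurable sets $X_1,\dots,X_r$ such that $u_i=\max_ju_j$ on $X_i$. Then
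$$
\int_{G\setminus X_i}u_i^2\le\sum_{j\ne i}\langle u_i,u_j\rangle\le r\varepsilon .
$$
Define $Y_1,\dots,Y_r$ in the same way from the $v_i$. The part of $\pi(g_i)F_n$ outside $X_i\times Y_i$ has norm at most $\sqrt{2r\varepsilon}=1/r$. So the right side of (6.5) is at most
$$
1+\sum_i\|1_{X_i}\eta\|\,\|1_{Y_i}\eta'\|\le2,
$$
a contradiction. Thus $T_n$ satisfies (6.1) for all large $n$. ∎

**Corollary 6.2.** *If $A(G)$ is rigid, then $G$ is amenable.*

*Proof.* For $T\in VN(G)$, the form $\psi(a,c)=T(a)T(c)$ satisfies $\|\psi\|=\|T\|^2$ and $\|\delta\psi\|\le3\|T\|\|m^*T\|$. So $C$-rigidity gives $\|T\|\le3C\|m^*T\|$. Hence $m$ is surjective, and Theorem 6.1 applies. ∎

## 7. Application to arbitrary locally compact groups

We need one consequence of structure theory; compare [22, Lemma 1].

**Lemma 7.1.** *Let $H$ be a connected locally compact group with no closed copy of $\mathrm{SU}(2)$ or $\mathrm{SO}(3)$. If every solvable subgroup of $H$ is virtually abelian, then $H$ is abelian.*

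*Proof.* A connected, virtually abelian group is abelian, since the closure of a finite-index subgroup is open. Also, every non-abelian compact connected group contains $\mathrm{SU}(2)$ or $\mathrm{SO}(3)$, a standard fact used in [10, 22]. So the compact connected subgroups of $H$ are abelian.

By the Gleason–Yamabe theorem, there is a compact normal subgroup $K$ with $H/K$ a Lie group. The totally disconnected normal subgroup $K/K_e$ is central in $H/K_e$, and $K_e$ is abelian. Hence $K$ is solvable.

Suppose that $H/K$ is not solvable. A Levi subalgebra is either of compact type or contains the Lie algebra of the $ax+b$ group. In the first case, $H/K$ has a non-abelian compact connected subgroup. Its preimage is compact with non-abelian identity component. In the second case, $H/K$ has a connected non-abelian solvable subgroup. Its preimage is solvable and not virtually abelian. Both cases are excluded.

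So $H$ is solvable, hence virtually abelian, hence abelian. ∎

**Theorem 7.2.** *For a locally compact group $G$, the following are equivalent.*

1. *$G$ is virtually abelian.*
2. *$A(G)$ is simplicially trivial.*
3. *$\mathcal H^2(A(G),A(G)^*)=0$.*
4. *$\mathcal H^2(A(G),A(G)^*)$ is finite-dimensional.*
5. *$\mathcal H^2(A(G),A(G)^*)$ is Hausdorff.*

*Proof.* If (1) holds, then $A(G)$ is amenable [18, Theorem 4.1], which gives (2). The implications (2)⇒(3)⇒(4) are trivial. A bounded operator between Banach spaces whose range has finite codimension has closed range, so (4)⇒(5).

Assume (5), so that $A(G)$ is stable. By Lemma 2.2 and Proposition 3.1, $G$ contains no closed copy of $\mathrm{SU}(2)$ or $\mathrm{SO}(3)$. By Theorem 5.7, its solvable subgroups are virtually abelian. Lemma 7.1 shows that $G_e$ is abelian.

It follows that $A(G)$ is weakly amenable [9, Theorem 3.3], and hence $C$-rigid for some $C$. By Corollary 6.2, $G$ is amenable.

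We next show that $G$ is amenable as a discrete group. Choose an open subgroup $G_1$ with a compact normal subgroup $K$ such that $G_1/K$ is a Lie group. Then $U=KG_e$ is an open subgroup of $G$.

The quotient algebra $A(K)$ is $C$-rigid. By Corollary 4.3 and the Peter–Weyl theorem, $\mathbb CK$ embeds in a product of matrix algebras of bounded size. So $K$ is virtually abelian, by the Isaacs–Passman theorem. Thus $U$ is virtually solvable, and there is an invariant mean on $\ell^\infty(U)$.

Averaging over cosets with this mean gives a unital, positive, $G$-equivariant map $\ell^\infty(G)\to\ell^\infty(G/U)$. As $U$ is open, $\ell^\infty(G/U)\subseteq L^\infty(G)$, so this space carries a $G$-invariant mean. The composite is an invariant mean on $\ell^\infty(G)$.

Theorem 5.7, applied with $\Lambda=G$, now gives (1). ∎

**Corollary 7.3 (Non-split extensions).** *If $G$ is not virtually abelian, there is a commutative Banach algebra $\mathfrak B$ and an extension*
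$$
0\to VN(G)\to\mathfrak B\to A(G)\to0,
$$
*with square-zero kernel, that has no continuous splitting homomorphism.*

*Proof.* By Theorem 7.2, some norm limit $F$ of $2$-coboundaries is not a coboundary. It is a cocycle, and it is symmetric because every coboundary is. Give $A(G)\oplus VN(G)$ the product
$$
(a,S)(b,T)=(ab,\ a\cdot T+b\cdot S+F(a,b))
$$
and an equivalent algebra norm. A continuous splitting homomorphism would exhibit $F$ as a coboundary. ∎

Recall that an algebra is *biflat* if $m^*$ has a bounded left inverse that is a bimodule map. It is *biprojective* if $m$ has a bounded right inverse that is a bimodule map.

**Corollary 7.4.** *The algebra $A(G)$ is biflat if and only if $G$ is virtually abelian. It is biprojective if and only if $G$ is discrete and virtually abelian.*

*Proof.* Either property makes $m$ surjective, so $G$ is amenable by Theorem 6.1. For amenable groups, both equivalences are proved in [24]. ∎

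## 8. Closing remarks

One might hope to replace $2$ in Theorem 7.2 by any larger integer. This fails in every odd degree.

Let $G$ be the central product of countably infinitely many dihedral groups of order $8$, with the discrete topology. It is not virtually abelian. Its centre is $Z=\{e,z\}$, and $G/Z$ is abelian, so $A_0=A(G/Z)$ is an amenable closed subalgebra of $A(G)$. By the normalization theorem of Johnson, Kadison and Ringrose [17, Theorem 4.1], each class in $\mathcal H^n(A(G),A(G)^*)$ contains a cocycle $F$ that vanishes whenever an argument lies in $A_0$. The cocycle identity then makes $F$ multimodular over $A_0$.

For each coset $v=\{g,gz\}$, put $e_v=1_{\{g\}}-1_{\{gz\}}$, so that $e_v^2=1_v\in A_0$. These functions and $A_0$ span a dense subspace of $A(G)$. By multimodularity, $F$ is determined by the values $F_v=F(e_v,\dots,e_v)$, and $1_v\cdot F_v=F_v$. If $n$ is odd, the cocycle identity at $(e_v,\dots,e_v)$ reads $2e_v\cdot F_v=0$. Multiplying by $e_v$ gives $F_v=0$. Hence $\mathcal H^n(A(G),A(G)^*)=0$ for all odd $n$, although $\mathcal H^2(A(G),A(G)^*)$ is infinite-dimensional.

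We do not know whether vanishing in a single even degree $n\ge4$ forces $G$ to be virtually abelian. The group above is a natural test case.

## Appendix: proof of Lemma 4.1

Let $\mathcal S$ be the space of operators on $\mathcal H_\pi$, with the Hilbert–Schmidt inner product and the action $g\cdot x=\pi(g)x\pi(g)^*$. For $x\in\mathcal S$, define a positive operator on $\mathcal S$ by
$$
S_x=\int_K\langle\,\cdot\,,g\cdot x\rangle\,g\cdot x\;dg,
$$
and put $\mathcal N(x)=(\operatorname{Tr}S_x^3)^{1/6}$. This is a seminorm in $x$, because it is the Schatten $6$-norm of the map $L^2(K)\to\mathcal S$ given by $h\mapsto\int h(g)\,g\cdot x\,dg$.

**Step 1: a random choice.** Let $u,v$ be independent complex Gaussian vectors in $\mathcal H_\pi$ with covariance $d^{-1}I$. For $(g_1,g_2,g_3)\in K^3$, put $h_i=g_{i+1}^{-1}g_i$, with indices taken modulo $3$. Expanding the trace gives
$$
\mathbb E\,\mathcal N(uv^*)^6=\int_{K^3}\Bigl|\mathbb E\prod_{i=1}^3\langle\pi(h_i)u,u\rangle\Bigr|^2\,dg_1\,dg_2\,dg_3 .
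$$
Let $\chi$ be the character of $\pi$. By Wick's formula, the inner expectation is $d^{-3}$ times a sum of six terms. They are $\chi(h_1)\chi(h_2)\chi(h_3)$, three terms of the form $\chi(h_i)\chi(h_jh_l)$, and two of the form $\chi(h_ih_jh_l)$.

The $h_i$ are pairwise independent and Haar distributed, while $\|\chi\|_2=1$ and $|\chi|\le d$. So each term has norm at most $d$ in $L^2(K^3)$. It follows that $\mathbb E\,\mathcal N(uv^*)^6\le36d^{-4}$, and hence $\mathbb E\,\mathcal N(uv^*)\le2d^{-2/3}$.

The vectors $z=(u+v)/\sqrt2$ and $z'=(u-v)/\sqrt2$ are again independent with the same law, and $zz^*-z'z'^*=uv^*+vu^*$. Jensen's inequality gives
$$
\mathbb E\,\mathcal N(zz^*-d^{-1}I)\le\mathbb E\,\mathcal N(zz^*-z'z'^*)\le4d^{-2/3}.
$$
Moreover, $\|z\|^2$ has mean $1$ and variance $1/d$. Since $1/4+4/d<1$, the Markov and Chebyshev inequalities provide a vector $z$ such that
$$
\|z\|^2\ge\tfrac12,\qquad \mathcal N(x)\le16d^{-2/3},\quad\text{where } x=zz^*-d^{-1}I .
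$$
Put $\xi=z/\|z\|$.

**Step 2: the estimate.** Given $\tau,\sigma,V$ as in the lemma, let $\Phi(y)$ be the partial trace of $VyV^*$ over $\mathcal H_\sigma$. The map $\Phi$ is completely positive, trace-preserving and equivariant. By Schur's lemma, $\Phi(I)=(d/k)I$. The Kadison–Schwarz inequality gives $\Phi(y)^*\Phi(y)\le(d/k)\Phi(y^*y)$, and taking traces yields
$$
\|\Phi(y)\|_2^2\le(d/k)\|y\|_2^2 .
$$

Let $\Pi$ be the orthogonal projection of $\mathcal S$ onto $(\ker\Phi)^\perp$. It commutes with the action of $K$ and has rank at most $k^2$. By Hölder's inequality for Schatten norms,
$$
\|\Pi x\|_2^2=\operatorname{Tr}(\Pi S_x)\le k^{4/3}\mathcal N(x)^2 .
$$
Therefore $\|\Phi(x)\|_2=\|\Phi(\Pi x)\|_2\le16(k/d)^{1/6}$. Finally,
$$
|\langle V\xi,\eta\otimes\zeta\rangle|^2\le\langle\Phi(\xi\xi^*)\eta,\eta\rangle\le2\,\|k^{-1}I+\Phi(x)\|\le\frac2k+32\Bigl(\frac kd\Bigr)^{1/6}.\qquad∎
$$
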